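# Bandwidth Beyond Cluster Vertex Deletion Number Plus Clique Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandwidth asks whether the vertices of a graph can be placed on consecutive integers so that adjacent vertices are at most $b$ apart. Gima, Kim, Köhler, Melissinos, and Vasilakis proved that the problem is FPT parameterized by the cluster vertex deletion number $\mathrm{cvd}$ plus the clique number, and W[1]-hard parameterized by $\mathrm{cvd}$ alone. We strengthen both theorems. In the first, the clique number can be replaced by the number of distinct cluster-types, so the clusters may be arbitrarily large. In the second, W[1]-hardness can be replaced by NP-completeness for $\mathrm{cvd}\le 3$. We also show that Bandwidth is NP-complete for tree-depth at most 9 and W[1]-hard parameterized by twin cover number or modular-width, and we give conditional lower bounds for vertex integrity.

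## 1 Introduction

An instance of Bandwidth consists of a graph $G$ and an integer $b$. The question is whether $V(G)$ can be ordered so that the positions of adjacent vertices differ by at most $b$. The problem is NP-complete [20], even on subcubic trees [10], and XNLP-complete parameterized by $b$ [2]. It is fixed-parameter tractable (FPT) parameterized by vertex cover number [8] or neighborhood diversity [1], but W[1]-hard parameterized by tree-depth [12].

The closest earlier work is that of Gima, Kim, Köhler, Melissinos, and Vasilakis [13]. They study the cluster vertex deletion number $\mathrm{cvd}$, the least number of vertices whose removal leaves disjoint cliques. They prove that Bandwidth is FPT parameterized by $\mathrm{cvd}+\omega$, where $\omega$ is the clique number, and W[1]-hard parameterized by $\mathrm{cvd}$. They ask whether it is in XP for $\mathrm{cvd}$ or tree-depth, and what happens for twin cover number, modular-width, and vertex integrity. To our knowledge these questions have remained open.

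| Parameter | Previously | This paper |
|---|---|---|
| $\mathrm{cvd}$ + number of cluster-types | FPT for $\mathrm{cvd}+\omega$ [13] | FPT (Theorem 1) |
| $\mathrm{cvd}$ | W[1]-hard [13] | NP-complete at value 3 (Theorem 7) |
| twin cover number | open | W[1]-hard and in XP (Theorem 11) |
| modular-width | open | W[1]-hard (Theorem 11) |
| tree-depth | W[1]-hard [12] | NP-complete at value 9 (Theorem 16) |
| vertex integrity | open | conditionally not FPT (Theorem 17) |

**Our contribution.** We first show that tractability needs no bound on the size of the clusters, only on how many different ones occur. One algorithm covers this case together with the known cases of $\mathrm{cvd}+\omega$ and neighborhood diversity.

Our main hardness result says that without such a bound, three deleted vertices already make the problem NP-complete. There is thus no XP algorithm for $\mathrm{cvd}$ unless P = NP.

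We then treat the other parameters named in [13]. For vertex integrity our answer is weaker than W[1]-hardness. We exclude an FPT algorithm assuming that nondeterministic polynomial-time, linear-space computation cannot be simulated in subexponential time. We do not know whether this follows from the Exponential Time Hypothesis (ETH). Under ETH we obtain a double-exponential lower bound.

**Related work.** Depian et al. [6] show that Bandwidth is FPT parameterized by vertex integrity plus $b$, and list vertex integrity alone as open. Chudnovsky, Lokshtanov, and Nevo [3] give an FPT approximation. Jacobsen et al. [15] prove that the layout problem Cutwidth is W[1]-hard for twin cover number and FPT for vertex integrity. Counting distinct clusters is in the spirit of the "number of numbers" parameter of [7].

**Organization.** Section 2 fixes notation and Section 3 gives the algorithm. Sections 4, 5, and 6 contain the lower bounds, and Section 7 lists open questions.

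## 2 Preliminaries

Graphs are simple. We write $[x,y]$ for the integers from $x$ to $y$, and $[x]=[1,x]$. An *ordering* is a bijection $\pi$ from $V(G)$ to an interval of integers, called *positions*. The *span* of a vertex set is its last position minus its first. An ordering is *feasible* if every edge has span at most $b$.

A set $S$ is a *cluster deletion set* if the components of $G-S$, called *clusters*, are cliques. As in [13], two clusters have the same *type* if, for every $N\subseteq S$, they contain equally many vertices whose neighborhood in $S$ is $N$. Let $\mathrm{ct}(G)$ be the least number of types that occur, over all minimum cluster deletion sets.

A *twin cover* is a cluster deletion set $S$ such that all vertices of a cluster have the same neighbors in $S$. The least size of one is $\mathrm{tc}(G)$. The *vertex integrity* $\mathrm{vi}(G)$ is the minimum, over $S\subseteq V(G)$, of $|S|$ plus the order of a largest component of $G-S$. The *tree-depth* is the least number of rounds needed to delete $G$ when each round removes one vertex from every component.

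We use three known facts.

- Feasibility of an integer linear program (ILP) with $p$ variables and length $L$ can be decided in time $p^{O(p)}L^{O(1)}$ [17].
- The modular-width of $G$ is at most $2^{\mathrm{tc}(G)}+\mathrm{tc}(G)$ [9].
- The following problem is NP-hard, since it contains 3-Partition [11].

> **Unary Bin Packing.** Given positive integers $a_1,\dots,a_n$, $B$, and $m\ge2$ in unary with $\sum_i a_i=mB$, can the items be split into $m$ bins of sum $B$ each?

## 3 An FPT-algorithm parameterized by cluster vertex deletion number plus number of cluster-types

**Theorem 1.** *Bandwidth is FPT parameterized by $\mathrm{cvd}+\mathrm{ct}$.*

**Parameterization by $\mathrm{cvd}+\mathrm{ct}$.** Since $\mathrm{ct}\le(2^{\mathrm{cvd}}+1)^\omega$, Theorem 1 implies the FPT result of [13]. It is strictly more general: joining one vertex to half of each of many large cliques of equal size gives $\mathrm{cvd}=\mathrm{ct}=1$.

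**Proof overview.** We follow the plan of [8, 13]: cut the ordering into buckets, normalize it by exchanges, and solve an ILP. The new obstacle is that a large cluster can be distributed over the buckets in unboundedly many ways. We show that all but a bounded number of clusters can keep their interchangeable vertices in a common bucket. Each exceptional cluster then gets its own variables.

### 3.1 Types and colors

A *$q$-model* of $G$ consists of a partition of $V(G)$ into cliques, again called clusters, a vertex coloring with $q$ colors, and a symmetric relation on the colors, such that:

1. vertices of different clusters are adjacent exactly when their colors are related;
2. clusters that share a color have equally many vertices of every color.

Clusters that share a color have the same *type*. So each color $\gamma$ belongs to one type, and each cluster of that type has the same number $n_\gamma$ of vertices of color $\gamma$. Distinct vertices with related colors are always adjacent.

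**Theorem 2.** *Given a $q$-model of an $n$-vertex graph, Bandwidth can be solved in time $2^{O(q^4\log q)}n^{O(1)}$.*

Graphs of neighborhood diversity $q$ have $q$-models with singleton clusters, so Theorem 2 covers them too. Our basic exchange argument is the following.

**Lemma 3.** *Consider disjoint vertex sets $C$, each lying in a window $[a_C,a_C+b]$, where the $a_C$ are distinct. Let $U$ be a subset of their union. Sort $U$, that is, permute its vertices among their positions so that they appear in order of $a_C$. Then every $C$ stays in its window.*

*Proof.* Suppose $v\in C$ precedes $v'\in C'$ although $a_{C'}<a_C$. Both positions lie in $[a_C,a_{C'}+b]$, the intersection of the two windows, so $v$ and $v'$ may be exchanged. Finitely many such exchanges sort $U$. ∎

### 3.2 Nice orderings

**Definition 4.** An ordering is *nice* if there are a partition of the positions into at most $2q$ intervals (*buckets*), a partition of the clusters into at most $4q^2$ *batches*, and a linear order $\prec$ on the clusters, with these properties.

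- **(Π1)** If a color in bucket $I$ is related to a color in bucket $I'$, possibly with $I=I'$, then $\max I'-\min I\le b$.
- **(Π2)** Each batch is either a single cluster, or consists of clusters of one type and has all its vertices of any one color in one bucket.
- **(Π3)** Each bucket is sorted by $\prec$, and each batch is an interval of $\prec$.

**Lemma 5.** *If $G$ has a feasible ordering, then it has a nice feasible ordering.*

*Proof.* Let $a_C$ be the first position of cluster $C$, and sort each color class by Lemma 3. Every color keeps its set of positions, so the ordering remains feasible.

Cut the ordering just before the first and just after the last position of each color. This gives fewer than $2q$ buckets. A bucket containing color $\gamma$ lies between the first and last positions of $\gamma$, so feasibility implies (Π1).

For each color and each cut, at most one cluster has vertices of that color on both sides. Make each of these at most $2q^2$ clusters a batch. Every other cluster assigns one bucket to each of its colors, and we form batches of clusters with the same type and assignment. Along the clusters of one type, in order of $a_C$, the bucket of each color only moves right. A type with $q'$ colors therefore gives at most $2qq'$ batches, for a total of at most $2q^2$. This proves (Π2).

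From now on we permute vertices only within buckets. This preserves (Π1) and (Π2). As (Π1) handles all edges between clusters, we need only control the spans of clusters.

Reset $a_C$ to the current first position of $C$, let $\prec$ be the order of the $a_C$, and sort each bucket by Lemma 3. Whenever we change $\prec$ below, we re-sort the buckets accordingly.

Let $\ell(C)$ and $r(C)$ be the first and last bucket met by $C$. Then $\ell$ is nondecreasing along $\prec$. Suppose $C$ immediately precedes $C'$, with $\ell(C)=\ell(C')$ and $r(C)>r(C')$. The span of $C\cup C'$ equals that of $C$, and transposing the two clusters only permutes the positions of $C\cup C'$. We may therefore assume that $\prec$ is lexicographic in $(\ell,r)$.

Let $C_1\prec\dots\prec C_s$ be the clusters with a given pair $(\ell,r)$. Every batch lies in one such block, and reordering a block moves no other cluster. If $\ell=r$, each $C_i$ is contiguous and any order is feasible. Otherwise let $C_i$ have $\lambda_i$ vertices in bucket $\ell$ and $\rho_i$ in bucket $r$. Its span is
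$$c+\sum_{j\ge i}\lambda_j+\sum_{j\le i}\rho_j,$$
where $c$ depends on neither $i$ nor the order of the block. (The same expression governs Johnson's two-machine flow shop [16].)

The members of a batch share one pair $(\lambda,\rho)$. If $\lambda\ge\rho$, move them all directly behind the first member. That member keeps its span, and each later member has the span of its predecessor plus $\rho-\lambda\le0$. The span of any other cluster changes by $\rho-\lambda$ for each member that overtakes it. If $\lambda<\rho$, symmetrically move all members directly before the last one. Neither move separates a batch that is already an interval, so treating the batches in turn gives (Π3). ∎

### 3.3 ILP formulation

A *scheme* fixes at most $2q$ buckets and a sequence of at most $4q^2$ batches. For each batch it fixes a type and a *support*, a set of (color, bucket) pairs using exactly the colors of that type. A batch is *split* if some color occurs in two pairs. There are $2^{O(q^4)}$ schemes.

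For a fixed scheme, the variable $x_\beta\ge1$ counts the clusters of batch $\beta$. For $(\gamma,i)$ in its support, $z_{\beta,\gamma,i}\ge1$ counts its vertices of color $\gamma$ in bucket $i$. Lay out the buckets in order, and the batches in order within each bucket. The first and last positions $s_i,e_i$ of bucket $i$ and $s_\beta,e_\beta$ of batch $\beta$ are then affine functions of $z$.

If $\beta$ is not split, the scheme determines the numbers $\lambda$ and $\rho$ of vertices that a member has in its first and last bucket, and we put $\mu_\beta=\min\{\lambda,\rho\}$. If $\beta$ is split, put $\mu_\beta=0$. The constraints are:

- **(T1)** For each type, the $x_\beta$ of that type sum to the number of clusters of that type. Also, $x_\beta=1$ if $\beta$ is split.
- **(T2)** $\sum_i z_{\beta,\gamma,i}=n_\gamma x_\beta$ for each color $\gamma$ of each batch $\beta$.
- **(E)** $e_{i'}-s_i\le b$ whenever the supports place related colors in buckets $i$ and $i'$.
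- **(C)** $e_\beta-s_\beta-(x_\beta-1)\mu_\beta\le b$ for each batch $\beta$.

**Lemma 6.** *$G$ has a feasible ordering if and only if the ILP of some scheme has a solution.*

*Proof.* An ordering with (Π2) and (Π3) gives a scheme and a solution of (T1) and (T2). Conversely, any such solution is realized by an ordering with (Π2) and (Π3), obtained by distributing clusters and vertices as prescribed.

In this ordering (E) expresses (Π1), which bounds all edges between clusters. In a batch that is not split, the $j$th member starts at $s_\beta+(j-1)\lambda$ and ends at $e_\beta-(x_\beta-j)\rho$. The largest span of a member is therefore the left side of (C). The same holds for a split batch, since it has one member. So a solution of the ILP gives a feasible ordering, and Lemma 5 gives the converse. ∎

*Proof of Theorems 1 and 2.* Each ILP has $O(q^4)$ variables, so Theorem 2 follows from Lemma 6.

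For Theorem 1, let $k=\mathrm{cvd}(G)$. List all minimum cluster deletion sets in time $3^kn^{O(1)}$ by branching on induced three-vertex paths, and choose a set $S$ with $\mathrm{ct}(G)$ types. Give each vertex of $S$ its own cluster and color. Color every other vertex by its neighborhood in $S$ and the type of its cluster. This yields a $q$-model with $q\le k+2^k\,\mathrm{ct}(G)$. ∎

## 4 NP-hardness for cluster vertex deletion number three

The reduction of [13] spends deleted vertices on every bin. We instead encode the bins in the sizes of the cliques. A clique near one end of the ordering will be forced to have some vertices more than $b$ positions from that end. It fits only if the cliques before it have created enough slack, and it then creates more. The two ends compete for the same cliques, as in the following problem.

> **Double Climb.** We are given a set of jobs. For each *side* $\sigma\in\{1,2\}$ there is a target $T^\sigma\ge1$, and each job $j$ has a threshold $t^\sigma_j\ge0$ and a gain $g^\sigma_j\ge1$. All numbers are unary integers. A *$\sigma$-climb* is a sequence of distinct jobs in which, on side $\sigma$, each threshold is at most the total gain of the earlier jobs, and the total gain is at least $T^\sigma$. Are there a 1-climb and a 2-climb with no job in common?

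**Theorem 7.** *Bandwidth is NP-complete on graphs with $\mathrm{cvd}\le3$.*

**Lemma 8.** *Double Climb is NP-hard.*

*Proof.* We reduce from Unary Bin Packing. For every item $i$ and bin $k$, create a job $(i,k)$ of *weight* $a_i$. On side 1 it belongs to *group* $k$, whose *demand* is $B$. On side 2 it belongs to group $i$, whose demand is $(m-1)a_i$. The total weight is $m^2B$, and so is the total demand of both sides.

On each side let $d_1,\dots,d_R$ be the demands, and put $D_r=\sum_{s\le r}s\,d_s$. A job of weight $a$ in group $r$ gets threshold $D_{r-1}$ and gain $ra$. The target is $D_R$.

Given a packing, assign $(i,k)$ to side 1 if item $i$ is in bin $k$, and to side 2 otherwise. Every group receives exactly its demand in weight. Listing the jobs by group therefore gives two disjoint climbs.

Conversely, take a climb on either side, and let $x_s$ be its weight in group $s$. We claim that
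$$E_r:=\sum_{s\le r}s(x_s-d_s)\ge0\qquad\text{for all }r\in[R].$$
If the climb uses a group beyond $r$, its first such job has threshold at least $D_r$ and is preceded only by jobs of groups up to $r$. Otherwise those groups supply the whole target $D_R\ge D_r$. This proves the claim. Summation by parts gives
$$\sum_s(x_s-d_s)=\sum_{r<R}\Big(\frac1r-\frac1{r+1}\Big)E_r+\frac{E_R}{R}\ \ge\ 0,$$
with equality only if all $E_r$ vanish.

Two disjoint climbs together have weight at most the total demand. Hence equality holds on both sides, every job is used, and every group receives exactly its demand. So for each $i$, exactly one job $(i,k)$ lies in the 1-climb. These jobs put weight $B$ in each bin. ∎

**Construction.** Take an instance of Double Climb. The two sides can be scaled independently, so assume that all numbers are even and that $g^2_j>2t^1_j+g^1_j$ for all $j$. Superscripts in this section denote sides. Put
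$$W=1+\sum_j(2t^2_j+g^2_j)+3(T^1+T^2),\qquad b=10W.$$

*Job cliques.* For each job $j$, create a clique $C_j$ on $2t^2_j+g^2_j$ vertices. For each side $\sigma$ it has a *front* $F^\sigma_j$ of size $t^\sigma_j+g^\sigma_j$ and a *rear* $R^\sigma_j$ of size $t^\sigma_j$. The sets $F^2_j$ and $R^2_j$ partition $C_j$. The sets $F^1_j$ and $R^1_j$ are disjoint subsets of $F^2_j$.

*Stopper cliques.* Create cliques $K_0,K_1,K_2$. Each is the disjoint union of a 1-rear of size $T^1$, a 2-rear of size $T^2$, and some *plain* vertices. There are $6W$ plain vertices in each of $K_1$ and $K_2$, and $7W+1$ in $K_0$.

*Boundary cliques.* As in [13], create two cliques $X$ and $Y$ on $b+1$ vertices each.

*Deleted vertices.* Choose $u_1\in Y$ and $u_2\in X$, and join $u_\sigma$ to all vertices of all $\sigma$-rears. Add a vertex $z$ adjacent to all of $K_0$, to all of $C_j\setminus F^1_j$ for every $j$, and to $W$ vertices of $Y$ including $u_1$.

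The job cliques, the stoppers, and $z$ form the *core*, which has $20W+1=2b+1$ vertices. We use the positions $[-b,3b+2]$. To *mirror* means to apply $p\mapsto 2b+2-p$.

**Lemma 9.** *If there are disjoint climbs, then $G$ has a feasible ordering.*

*Proof.* Put $X$ on $[-b,0]$ with $u_2$ at $0$. Put $Y$ on $[2b+2,3b+2]$, starting with $u_1$ and the other neighbors of $z$. Put $z$ at $b+1+W$.

Starting at position $1$, place the 1-fronts of the 1-climb in order, followed by the plain vertices of $K_1$. Starting at $b+2$, place the 1-rears of the 1-climb in order, followed by the 1-rear of $K_1$. Do the mirror image with the 2-climb, its 2-fronts and 2-rears, and $K_2$.

The free positions now lie in $M=[6W+1,14W+1]$. They include $I=[7W+1,9W]$ and $I'=[11W+2,13W]$. Apart from the plain vertices of $K_0$, fewer than $W$ vertices remain. Put those adjacent to $u_1$ in $I'$ and the others in $I$. Fill the gaps with the plain vertices of $K_0$.

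All 2-rears lie in $[1,b]$ and all 1-rears in $[b+2,2b+1]$. So the edges at $u_1$ and $u_2$ have span at most $b$. The neighbors of $z$ lie in $[6W+1,2b+1+W]$, hence within $b$ of $z$. The clique $K_0$ and the unused job cliques lie in $M$, which has span $8W$.

Consider the $i$th clique of the 1-climb, with threshold $t_i$ and gain $g_i$. Count $K_1$ as a final member with threshold $T^1$. The clique starts at $1+\sum_{h<i}(t_h+g_h)$ and ends no later than $b+1+\sum_{h\le i}t_h$. Its span is thus at most
$$b+t_i-\sum_{h<i}g_h\le b.$$
The mirrored calculation covers the 2-climb and $K_2$. ∎

**Lemma 10.** *If $G$ has a feasible ordering, then there are disjoint climbs.*

*Proof.* Each of $X$ and $Y$ occupies $b+1$ consecutive positions, and no edge can jump over such an interval. Both $G-X$ and $G-Y$ are connected, so $X$ and $Y$ lie at the two ends. We may assume that $X$ comes first. The core then occupies $[1,2b+1]$.

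Since $\pi(u_1)\ge2b+2$ and $\pi(u_2)\le0$, all 1-rears lie at positions at least $b+2$, and all 2-rears at positions at most $b$. Some neighbor of $z$ has position at least $2b+1+W$. Hence $\pi(z)\ge b+1+W$, and $z$ has no neighbor in $[W]$. The following therefore holds for $\sigma=1$, and after mirroring for $\sigma=2$:

> Every job vertex in $[W]$ belongs to a $\sigma$-front, and every $\sigma$-rear vertex has position at least $b+2$.

Fix $\sigma$. Let $p$ be the first position of a stopper vertex. Fewer than $W$ core vertices lie outside the stoppers, so $p\le W$. List the job cliques that start before $p$ by their first positions $p_1<\dots<p_r$, and let $t_i$ and $g_i$ be their thresholds and gains on side $\sigma$. Append the stopper starting at $p_{r+1}=p$, with $t_{r+1}=T^\sigma$.

The $\sigma$-rears of the first $i$ cliques lie in $[b+2,p_i+b]$, which has $p_i-1$ positions. The positions $[p_i-1]$ hold only $\sigma$-front vertices of the first $i-1$ cliques and possibly $z$. Thus
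$$\sum_{h\le i}t_h\ \le\ p_i-1\ \le\ 1+\sum_{h<i}(t_h+g_h).$$
All thresholds and gains are even, so $t_i\le\sum_{h<i}g_h$ for every $i\in[r+1]$. The listed jobs form a $\sigma$-climb.

A clique in both climbs would meet both $[W]$ and its mirror image. Its span would be at least $2b+2-2W>b$. Hence the climbs are disjoint. ∎

*Proof of Theorem 7.* The construction takes polynomial time, and deleting $u_1,u_2,z$ leaves disjoint cliques. Lemmas 8, 9, and 10 give NP-hardness. Membership in NP is clear. ∎

## 5 W[1]-hardness parameterized by twin cover number

Since $\mathrm{cvd}\le\mathrm{tc}$, the next theorem strengthens the hardness result of [13] in a second direction. Its gadgets force each clique to lie wholly on one side of a long wall. Short paths then compare the choices made at consecutive walls.

**Theorem 11.** *Bandwidth is W[1]-hard and in XP parameterized by twin cover number. It is W[1]-hard parameterized by modular-width.*

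### 5.1 Confining vertices to cells

The following tool is also used in Section 6. It rests on forcing a path to be fully stretched, a device from [19, 12].

Let $\nu\in\{1,2\}$, $\beta\ge2$, and $b=\nu\beta$, and let $h$ be a positive multiple of $\nu$. For $i\in[h]$, *cell* $i$ is the interval $[(i-1)\beta+1,i\beta-1]$. Let $H$ be a graph on $h(\beta-1)$ vertices, each having a *range* of at most $2\nu$ consecutive cells. A vertex whose range is one cell is *confined* to it. A *placement* is a bijection from $V(H)$ to the positions in the cells that respects the ranges and gives each edge span at most $b$.

**Lemma 12.** *One can construct in polynomial time a graph $G$ that has a feasible ordering if and only if $H$ has a placement. It has a set $A$ of $h+2\nu-1$ vertices such that $G-A$ is $H$ plus isolated vertices. Vertices with equal ranges have equal neighborhoods in $A$.*

*Proof.* Let $\Omega=[(1-2\nu)\beta,(h-1+2\nu)\beta]$. Add a vertex $f_p$ for each $p\in\Omega$ outside the cells. The set $A$ consists of the *anchors* $s_j=f_{j\beta}$ for $j\in[1-\nu,h-1+\nu]$. Join $s_j$ to every $f_p$ with $0<|p-j\beta|\le b$.

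Join each vertex whose range is cells $l$ to $r$ to $s_{l-1+\nu}$ and $s_{r-\nu}$. The positions within $b$ of both $(l-1+\nu)\beta$ and $(r-\nu)\beta$ are exactly $[(l-1)\beta,r\beta]$. So a placement extends to a feasible ordering by putting $f_p$ at $p$.

For the converse, it suffices to show that every feasible ordering on $\Omega$ has, up to reversal, $\pi(s_j)=j\beta$ for all anchors. Its first and last vertices are $Lb$ positions apart, where $L=4+(h-2)/\nu$. Every walk between them has at least $L$ edges. A walk with exactly $L$ edges visits every $b$th position, so there is at most one.

Every vertex is adjacent to an anchor. Say the first vertex is adjacent to $s_i$ and the last to $s_j$, with $i\le j$ after a possible reversal. This gives a walk with $2+\lceil(j-i)/\nu\rceil$ edges. If $\nu=1$, then $(i,j)=(0,h)$, and we are done.

Let $\nu=2$. Then $j-i\ge h+1$. The odd value $h+1$ would give two walks with $L$ edges, taking the short step between anchors first or last. So $(i,j)=(-1,h+1)$, and all odd anchors are in place.

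An even anchor $s_j$ is adjacent to $s_{j+1}$. Hence every anchor of positive index has position at least $\beta$. Every vertex other than the $b$ vertices $f_p$ with $p<-\beta$ is adjacent to such an anchor. These $b$ vertices must therefore fill $[-3\beta,-\beta-1]$. The anchor $s_0$ is adjacent to $\beta$ of them, so $\pi(s_0)\le0$. Symmetrically $\pi(s_h)\ge h\beta$. The path $s_0,s_2,\dots,s_h$ now puts the even anchors in place. ∎

### 5.2 The reduction

We start from a problem in the spirit of Grid Tiling with $\le$ [18].

> **Monotone Grid.** Given finite sets $D_{w,a}\subseteq\mathbb Z$ in unary for $w\in[g]$ and $a\in[m]$, are there integers $x_{w,i}$, for $w\in[g]$ and $i\in[0,m]$, satisfying the following?
>
> (G1) $x_{w,0}=x_{w,m}=0$ and $x_{w,a}-x_{w,a-1}\in D_{w,a}$.
>
> (G2) $x_{w+1,i}\le x_{w,i}$.

**Lemma 13.** *Monotone Grid is W[1]-hard parameterized by $g+m$.*

*Proof.* We reduce from $k$-Clique on vertex set $[n]$. A $k$-clique exists if and only if the equations $ny_i+y_j-y_{ij}=0$, for $i<j$ in $[k]$, have a solution with $y_i\in[n]$ and $y_{ij}\in\{nu+v:uv\text{ is an edge}\}$.

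Rename the variables $y_1,\dots,y_{m-2}$ and add two more, $y_{m-1}$ and $y_m$, with domain $[-4m^2n^2,4m^2n^2]$. Every assignment of the old variables extends to one with $\sum_a(m-a)y_a=0$ and $\sum_ay_a=0$.

List the equations as $\sum_aA_{w,a}y_a=0$ for $w\in[g]$, adding $\sum_a(m-a)y_a=0$ as both the first and the last. Let $\Gamma\ge1$ be a polynomial bound on $|\sum_{a\le i}A_{w,a}y_a|$ over all $w$, $i$, and assignments. Put
$$D_{w,a}=\{(5\Gamma+A_{w,a})y+\varepsilon_{w,a}: y\text{ in the domain of }y_a\},$$
where $\varepsilon_{w,1}=-2w\Gamma$, $\varepsilon_{w,m}=2w\Gamma$, and all other $\varepsilon_{w,a}$ are zero.

Choosing the increments of row $w$ means choosing an assignment $y^w$. Write $\sigma^w_i=\sum_{a\le i}y^w_a$. Then $x_{w,m}=0$ if and only if $\sigma^w_m=0$ and $y^w$ satisfies equation $w$. For $0<i<m$,
$$x_{w+1,i}-x_{w,i}-5\Gamma(\sigma^{w+1}_i-\sigma^w_i)\in[-4\Gamma,0].$$
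So (G2) holds if and only if $\sigma^{w+1}_i\le\sigma^w_i$ for all these $i$.

A clique therefore gives a solution, using the same assignment in every row. Conversely, in any solution $\sum_{i<m}\sigma^w_i=\sum_a(m-a)y^w_a$ vanishes for $w=1$ and $w=g$. All the inequalities are then equalities. Hence all rows use the same assignment, and it satisfies every equation. ∎

We normalize the instance in three steps.

1. Add a first and a last row of singleton sets, forcing their inner entries to be $m\max|\delta|$ and $-m\max|\delta|$ respectively. Here $\delta$ runs over the original sets. Repeat the last row if needed to make $g$ even.
2. Double all numbers.
3. Reverse every even row, replacing $D_{w,a}$ by $-D_{w,m+1-a}$.

Condition (G2) now reads $x_{w+1,m-i}\le x_{w,i}$. Given (G1), all entries are even, so it is equivalent to
$$x_{w+1,m-i}\le x_{w,i}+1.\tag{1}$$

**Construction.** Let $\rho$ be the largest absolute value in the sets. Put
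$$U=4(m\rho+g),\qquad \Lambda=2U(2\rho+1),\qquad \beta=m\Lambda+1.$$
We build a graph $H$ for Lemma 12 with $\nu=2$ and $h=5g$. *Gadget* $w$ consists of cells $5w-4,\dots,5w$, called its *left*, *entry*, *exit*, *right*, and *link* cell.

*Items.* Gadget $w$ has $m$ *classes* of $2\Lambda$ item vertices each. For $1<w<g$, class $a$ consists of:

- a clique of size $U+\delta$ for each $\delta\in D_{w,a}$, whose range is the first four cells of the gadget;
- $\Lambda-U$ single vertices confined to the left cell;
- single vertices confined to the right cell, bringing the total to $2\Lambda$.

For $w\in\{1,g\}$ and $D_{w,a}=\{\delta\}$, class $a$ has $\Lambda+\delta$ single vertices confined to the left cell and $\Lambda-\delta$ confined to the right cell.

*Wires.* For $w<g$ and $i\in[m-1]$, wire $(w,i)$ is a path on three vertices. They are confined, in order, to the exit and link cells of gadget $w$ and the entry cell of gadget $w+1$. The first is adjacent to all classes $a>i$ of gadget $w$. The last is adjacent to all classes $a>m-i$ of gadget $w+1$.

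*Padding.* Fill each entry, exit, and link cell with isolated vertices confined to it.

Items can thus use only left and right cells. If class $a$ of gadget $w$ has $L_{w,a}$ vertices on the left, put $x_{w,i}=\sum_{a\le i}(L_{w,a}-\Lambda)$.

For wire $(w,i)$, let $c=(5w-3)\beta$ be the position between the entry and exit cells of gadget $w$. Let $P$ count the vertices of classes $a\le i$ in the left cell of gadget $w$. Let $Q$ count those of classes $a\le m-i$ in the right cell of gadget $w+1$. Then $P=i\Lambda+x_{w,i}$ and
$$P+Q=\beta-1+x_{w,i}-x_{w+1,m-i}.\tag{2}$$

**Lemma 14.** *If the grid instance has a solution, then $H$ has a placement.*

*Proof.* In each class with $1<w<g$, put the clique of the chosen increment on the left and the other cliques on the right. The values $x_{w,i}$ just defined are then those of the solution. Order each left cell by increasing class and each right cell by decreasing class.

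Put wire $(w,i)$ at $c+P$, $c+2\beta+P$, and $c+4\beta+P$. Since $|x_{w,i}|\le m\rho<\Lambda/2$, these positions lie in the correct cells, and different wires do not collide.

The item neighbors of the first wire vertex lie in $[c-2\beta+P+1,\,c+2\beta-1]$. Those of the last lie in $[c+3\beta+1,\,c+7\beta-1-Q]$. By (2) we have $P+Q\ge\beta-1$, so all these edges have span at most $2\beta=b$. Each item clique lies within one cell. ∎

**Lemma 15.** *If $H$ has a placement, then the grid instance has a solution.*

*Proof.* Each left cell holds $m\Lambda$ items, so $x_{w,m}=0$.

The first vertex of wire $(w,i)$ has position at most $c+P+1$. If $P=\beta-1$, this follows from its confinement. Otherwise it has a neighbor among the first $P+1$ positions of the left cell, which starts at $c-2\beta+1$. Symmetrically, the last wire vertex has position at least $c+5\beta-1-Q$. The two are at most $4\beta$ apart, so $P+Q\ge\beta-2$. With (2) this gives (1).

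The entries of rows $1$ and $g$ are fixed and have absolute value at most $m\rho$. Chaining (1) gives $|x_{w,i}|\le m\rho+g$ throughout. Hence $|L_{w,a}-\Lambda|\le U/2$.

Let $1<w<g$. The left and right cells are more than $b$ apart, so no clique meets both. If class $a$ had no clique on the left, then $L_{w,a}-\Lambda=-U$. With two or more, $L_{w,a}-\Lambda\ge U-2\rho>U/2$. So it has exactly one, and $L_{w,a}-\Lambda\in D_{w,a}$. This proves (G1). ∎

*Proof of Theorem 11.* Apply Lemma 12 to $H$. The anchors and wire vertices form a twin cover of size $O(gm)$. Lemmas 13, 14, and 15 give W[1]-hardness for twin cover number, and hence for modular-width.

For membership in XP, let $S$ be a twin cover of size $k\ge1$ of a connected graph with a feasible ordering. For each nonempty $N\subseteq S$, sort the union of the clusters with neighborhood $N$ by Lemma 3. This preserves feasibility. These clusters lie within $b$ of a fixed $s\in N$, and now at most one of them has vertices on both sides of $s$. Merging those on the left into one clique, and those on the right into another, again preserves feasibility.

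So it suffices to try, for each $N$, all ways of setting aside at most one cluster and merging the rest into at most two cliques. Merging only adds edges, so it creates no false positives. Only the three resulting sizes matter, and the $O(n^2)$ possible triples can be listed by the usual subset-sum dynamic program. Each resulting graph has neighborhood diversity at most $k+3\cdot2^k$, so Theorem 2 applies. Disconnected graphs are handled component by component. ∎

## 6 Hardness parameterized by tree-depth and vertex integrity

**Theorem 16.** *Bandwidth is NP-complete on graphs of tree-depth at most 9.*

**Theorem 17.**

*(a) Suppose Bandwidth is FPT parameterized by vertex integrity. Then every language accepted by a nondeterministic Turing machine in simultaneous polynomial time and linear space can be decided in time $O(2^{\varepsilon\ell})$ on words of length $\ell$, for every $\varepsilon>0$.*

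*(b) Under ETH, Bandwidth has no $2^{2^{o(\mathrm{vi})}}n^{O(1)}$-time algorithm.*

Both proofs use the following problem. Each vector will become a caterpillar whose spine is forced to be fully stretched and whose leaves encode the coordinates.

> **Vector Ordering.** Given $v_1,\dots,v_n\in[-\Delta,\Delta]^d$ in unary with sum zero, can they be ordered so that all prefix sums are nonnegative in every coordinate?

**Lemma 18.** *Vector Ordering reduces in polynomial time to Bandwidth. After deleting $d+4$ vertices of the resulting graph, every component is a single vertex or a path on $d+1$ vertices with $O(d\Delta)$ attached leaves.*

*Proof.* Let $W=\Delta+1$. We use Lemma 12 with $\nu=1$, $h=d+3$, and $b=\beta=(n+1)W$.

For each $j\in[n]$, create a *spine*, a path $p_{j,2},\dots,p_{j,d+2}$ with $p_{j,i}$ confined to cell $i$. Attach the following leaves:

- $W$ leaves at $p_{j,2}$, confined to cell $1$;
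- $W$ leaves at $p_{j,d+2}$, confined to cell $d+3$;
- for each $i\in[d]$, $\Delta+v_j(i)$ leaves at $p_{j,i+1}$, confined to cell $i+2$.

No cell receives more than $nW$ vertices. Pad each cell with isolated vertices confined to it.

As in the algorithms of [4], we compare positions modulo the cell length. Position $p$ in cell $i$ has *column* $ib-p\in[b-1]$. An edge from cell $i$ to cell $i+1$ has span at most $b$ exactly when the column does not decrease.

Suppose all prefix sums of $v_1,\dots,v_n$ are nonnegative. Put spine $j$ in column $jW$. Put its leaves in cell $1$ in columns $[(j-1)W+1,jW]$, and those in cell $d+3$ in columns $[jW,(j+1)W-1]$.

In cell $i+2$, there are $(n-r+1)\Delta$ free columns above $rW$. The leaves of spines $r,\dots,n$ fit into them exactly when
$$\sum_{j\ge r}v_j(i)\le0.\tag{3}$$
Since the total is zero, (3) for all $r$ and $i$ is equivalent to nonnegativity of all prefix sums. So filling the highest free columns with the leaves of spines $n,n-1,\dots,1$ gives a placement.

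Conversely, take a placement. The leaves in cell $1$ force the $r$th smallest column of the vertices $p_{j,2}$ to be at least $rW$. The leaves in cell $d+3$ force the $r$th smallest column of the vertices $p_{j,d+2}$ to be at most $b-(n-r+1)W=rW$.

Columns do not decrease along a spine, so summing over the spines forces equality everywhere. After renumbering, spine $j$ lies entirely in column $jW$. The leaves of spines $r,\dots,n$ in cell $i+2$ must then lie above column $rW$, which gives (3). ∎

*Proof of Theorem 16.* Given an instance of Unary Bin Packing, take the vectors $(0,B)$ and $(0,-B)$, the vector $(a_i,-a_i)$ for each item, and $m$ copies of $(-B,B)$.

In a valid order, $(0,B)$ comes first and $(0,-B)$ last. The prefix sums in between have the form $(x,B-x)$ with $0\le x\le B$. A copy of $(-B,B)$ can be used exactly when $x=B$, and it resets $x$ to $0$. So a valid order exists if and only if a packing does.

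Apply Lemma 18 with $d=2$. Deleting six vertices and then the middle vertex of every spine leaves stars. The tree-depth is thus at most $6+1+2=9$. ∎

**Lemma 19.** *Fix a language $L$ accepted nondeterministically in simultaneous polynomial time and linear space. Given a word of length $\ell$ and $k\in[\ell]$, one can construct in time $2^{O(\ell/k)}\ell^{O(1)}$ an equivalent instance of Vector Ordering with $d=O(k)$ and $\Delta=1$.*

*Proof.* We proceed in three steps.

*A counter machine.* We may assume a single tape. Cut it into $k$ blocks of $O(\ell/k)$ symbols. Store each block as two stacks, one for the symbols left of the head and one for the rest. Encode each stack as a counter bounded by $N=2^{O(\ell/k)}$, and keep the current block in the finite control.

Pushing and popping are multiplication and division by a constant. With one scratch counter, each takes $O(N)$ increments, decrements, and zero tests. We obtain a nondeterministic counter machine with $O(k)$ counters and instructions, whose initial counter values encode the word. If the word is in $L$, it can accept within $T=N\ell^{O(1)}$ steps with all counters at most $N$. Otherwise it cannot accept.

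*Removing zero tests.* We use the counting technique of Czerwiński et al. [5]. Give each counter $c$ a complement $\bar c$, maintaining $c+\bar c=N$. Add a counter *fuel*, initially $T$, and a counter *ticks*, initially $0$.

Replace a zero test of $c$ by the following. Decrement *fuel*, move any number of units from $\bar c$ to $c$, and then move any number of units back. Each unit moved increments *ticks*. This produces at most $2N$ ticks. Exactly $2N$ can be produced if and only if $c=0$ beforehand, and then $c=0$ afterwards too.

In the accepting state, allow further tests of a counter that is always zero. The word is then in $L$ if and only if the new machine can reach the accepting state with at least $2NT$ ticks. If it can, $R=O(NT)$ steps suffice.

Subdivide loops so that every instruction changes the state, and represent states by unit vectors. The instructions become a set $\mathcal M\subseteq\{-1,0,1\}^{r}$ with $r,|\mathcal M|=O(k)$. A *run* adds vectors of $\mathcal M$ to an initial vector $\alpha\ge0$ and stays nonnegative. It accepts if it ends at a vector that is coordinatewise at least a fixed target $\tau\ge0$.

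*Using every vector.* Add four coordinates, with unit vectors $f,f',g,g'$. Let $e_1,\dots,e_r$ be the old unit vectors and $\mathbf 1$ their sum. Take the following vectors:

1. $\alpha_i$ copies of each $e_i$, and one copy of $f$;
2. $R$ copies of each vector of $\mathcal M$;
3. $\tau_i$ copies of each $-e_i-f+f'$, and $\|\tau\|_1$ copies of $f-f'$;
4. one copy of $g-f$;
5. $R|\mathcal M|+\|\tau\|_1$ copies each of $\mathbf 1-g+g'$ and $g-g'$;
6. negative unit vectors that bring the total to zero.

Kind 6 is well defined because kinds 1 to 5 have a nonnegative sum.

Given an accepting run of at most $R$ steps, use kind 1, the run, kind 3, kind 4, kind 5, the unused vectors of kind 2, and kind 6, in that order. Within kinds 3 and 5, alternate between the two forms, starting with the first. All prefix sums are nonnegative.

Conversely, take a valid order. Only kind 4 raises the sum of the $g$- and $g'$-coordinates, so no vector of kind 5 precedes it. The sum of the $f$- and $f'$-coordinates is raised only once, so it is zero from kind 4 onward. Hence all vectors of kind 3 precede kind 4.

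In the prefix before kind 4, look at the old coordinates. Kind 1 contributes at most $\alpha$, kinds 3 and 6 only subtract, and kind 3 subtracts $\tau$ in total. The vectors of kind 2 in this prefix therefore form an accepting run. ∎

*Proof of Theorem 17.* Lemmas 18 and 19 turn a word of length $\ell$ into an equivalent Bandwidth instance with $\mathrm{vi}=O(k)$, in time $2^{O(\ell/k)}\ell^{O(1)}$. The hidden constants depend only on $L$. Choosing $k$ to be a sufficiently large constant proves (a).

For (b), ETH implies that for some $\delta>0$, 3-SAT with $m$ clauses cannot be solved in time $O(2^{\delta m})$ [14]. Such formulas have length $\ell=O(m\log m)$, and Lemma 19 applies to 3-SAT. Take $k=C\lceil\log m\rceil$ for a constant $C$. An algorithm as in (b) would solve 3-SAT in time $2^{m^{o(1)}}2^{O(m/C)}$, which is a contradiction for large $C$. ∎

## 7 Conclusion

Bandwidth is FPT on graphs with a small cluster deletion set and few distinct clusters, whatever their sizes. With arbitrary clusters, it is NP-complete for three deleted vertices. Unless P = NP, this and Theorem 16 answer both XP questions of [13] negatively.

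We leave open the cases $\mathrm{cvd}\in\{1,2\}$, the least tree-depth at which hardness begins, and membership in XP for modular-width. We also do not know whether ETH alone excludes an FPT algorithm for vertex integrity.
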